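\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\guts}{\operatorname{guts}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A short route to the geometry of alternating links on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howie and Purcell proved that a link with a suitable alternating diagram on a surface in a 3-manifold is hyperbolic, has quasifuchsian checkerboard surfaces, has volume bounded below by its twist number, and, if it is a sufficiently complicated knot, has no non-trivial exceptional fillings. We give a short proof of their theorem, with the same hypotheses and constants. The checkerboard surfaces and their guts are handled by an action on a tree. Annuli and Dehn fillings are handled by a single Euler characteristic inequality.
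\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of an alternating link in $S^3$ can be seen in its diagram. Menasco determined when the link is hyperbolic \cite{men84}. Adams proved that its checkerboard surfaces are then quasifuchsian \cite{ada07}; see also \cite{fkp14}. Lackenby used the twist number to estimate the volume \cite{lac04} and to rule out exceptional fillings \cite{lac00}.

Diagrams that alternate on surfaces of higher genus were studied by Hayashi \cite{hay95} and Ozawa \cite{oza06}, among others, and hyperbolicity in thickened surfaces is treated in \cite{aetal}. Howie and Purcell extended all four of the classical results to a broad class of such diagrams in compact 3-manifolds. Their methods have since been developed further, for instance in \cite{bk, pt}. The purpose of this paper is to give a simpler proof of their main theorem, whose terms are recalled in Section~\ref{Sec:Diagrams}.

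\begin{theorem}[{Howie--Purcell \cite[Theorem~1.1]{hp}}]\label{Thm:Main}
Let $D$ be a weakly generalised alternating diagram of a link $L$ on a generalised projection surface $F$ of positive genus in a compact, orientable, irreducible 3-manifold $Y$. Assume that the regions of $D$ are disks and that $r(D,F)>4$. Assume also that in $Y\smallsetminus N(F)$, the surface $\bdy Y$ is incompressible, there are no essential tori, and no essential annulus has its boundary in $\bdy Y$. Let $X$ be the exterior of $L$, and let $t$ be the number of twist regions of $D$.
\begin{enumerate}
\item $X$ is hyperbolic.
\item Both checkerboard surfaces of $D$ are essential and quasifuchsian.
\item If $D$ is twist reduced, then
\[ \vol(X)\geq \frac{v_8}{2}\bigl(t-\chi(F)-\chi(\bdy Y)\bigr), \]
where $v_8$ is the volume of the regular ideal octahedron.
\item If $L$ is a knot, and either $t>8$ or $F$ has genus at least five, then every non-trivial Dehn filling of $L$ is hyperbolic.
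\end{enumerate}
\end{theorem}

Here \emph{hyperbolic} means of finite volume, with a cusp for each boundary torus and with the remaining boundary totally geodesic. For a diagram that is not twist reduced, the twist number of \cite{hp} is counted after flyping; Remark~\ref{Rem:Flype} covers that case. The four parts are Theorems~\ref{Thm:Hyperbolic}, \ref{Thm:QF} and~\ref{Thm:Volume} and Corollary~\ref{Cor:Knots}. We do not reprove the further results of \cite{hp} that have weaker hypotheses.

The proof in \cite{hp} classifies normal squares and the annuli built from them. It then analyses accidental annuli, product rectangles, and parabolically compressible and incompressible annuli, and finally develops combinatorial length and applies Gabai's ubiquity theorem. We replace these steps by two arguments.

The first takes place in the universal cover of the complement of one checkerboard surface, which the other surface cuts into a tree of pieces. Each lift of the first surface spans a subtree. This shows quickly that the surface is essential, and is neither accidental nor a semi-fibre. The intersections of these subtrees form a graph, and counting its valences bounds the guts. No annulus has to be normalised or classified for any of this.

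The second is an inequality for essential maps of surfaces, Proposition~\ref{Prop:Area}, proved by a parity count along the boundary. It excludes both annuli and exceptional fillings. The two arguments share one planar fact, Lemma~\ref{Lem:Jordan}, which follows at once from the Jordan curve theorem.

Several ingredients are due to others. The decomposition of $X$ is that of Thurston and Menasco \cite{thu79, men83}, as extended in \cite{hp}. Lemma~\ref{Lem:Jordan} is a form of Lackenby's observation on crossing squares \cite[Lemma~7]{lac04}, and bounding volume by the guts of both checkerboard surfaces is his strategy. Combinatorial area comes from Casson and Lackenby, and Proposition~\ref{Prop:Area} repackages the estimate of \cite[Section~5]{lac00}. Tori are excluded by Menasco's meridian argument \cite{men84}. Minimising punctures in a filling follows Agol and Lackenby \cite{ago00, lac00}. Lifts of checkerboard surfaces have been studied as hyperplanes in non-positively curved cubings \cite{ar90, ada07, ss}, and the graph we use for the guts is a fibre product in the sense of Stallings \cite{sta83}.

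Apart from classical 3-manifold topology \cite{hem76, wal68}, we use geometrisation, the Thurston--Bonahon trichotomy, and the Agol--Storm--Thurston inequality. Each is stated where it is needed. No result of \cite{hp} is assumed.

\subsection{Organisation of results}
Section~\ref{Sec:Diagrams} contains the definitions and the planar combinatorics. Section~\ref{Sec:Walls} sets up the tree and shows that the checkerboard surfaces are essential. We prove hyperbolicity in Section~\ref{Sec:Hyperbolic}, the quasifuchsian property in Section~\ref{Sec:QF}, the volume bound in Section~\ref{Sec:Volume}, and the filling theorem in Section~\ref{Sec:Filling}.

\section{Alternating diagrams on surfaces}\label{Sec:Diagrams}

\subsection{Hypotheses}
Let $Y$ be a compact, connected, oriented 3-manifold. Let $F$ be a closed oriented surface in its interior, possibly disconnected, with every component of positive genus. Write $N(F)=F\times(-1,1)$ and $C=Y\smallsetminus N(F)$, so that $\bdy C=\bdy Y\sqcup F_+\sqcup F_-$, where $F_\pm=F\times\{\pm1\}$. Let $L\subset N(F)$ have diagram $D\subset F$. We regard $D$ as a 4-valent graph, and copy it onto $F_\pm$. The hypotheses of Theorem~\ref{Thm:Main} give the following, which we assume throughout.

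\begin{enumerate}
\item[(H1)] Each edge of $D$ runs from an overcrossing to an undercrossing, and each region of $D$ is a disk.
\item[(H2)] (Weakly prime.) A disk in $F$ whose boundary meets $D$ transversely twice meets $D$ in a single arc without crossings.
\item[(H3)] ($r(D,F)>4$.) The boundary of each compressing disk for $F_\pm$ in $C$ meets $D$ more than four times.
\item[(H4)] $C$ is irreducible, and $\bdy Y$ is incompressible in $C$. Each incompressible torus in $C$ is parallel into $\bdy Y$. No essential annulus in $C$ has its boundary in $\bdy Y$.
\end{enumerate}

Irreducibility of $C$ is part of the definition of a generalised projection surface. As in \cite{hp}, an incompressible torus parallel to $F$ but not to $\bdy Y$ counts as essential; otherwise links on a knotted torus in $S^3$ would be counterexamples.

Direct each edge of $D$ from its over end, the \emph{tail}, to its under end, the \emph{head}. The boundary of each region is then coherently directed. Colour a region white if it lies to the left of its edges, and black otherwise. Let $W$ and $B$ be the resulting checkerboard surfaces in $X=Y\smallsetminus N(L)$. The roles of the two colours may be exchanged in everything below.

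The white regions and the crossings are the vertices and edges of a spine of $W$. This graph lies in $F$ and its complementary regions are disks. Hence each component of $W$, and likewise of $B$, has negative Euler characteristic. If $D$ has $c$ crossings, then
\begin{equation}\label{Eqn:Euler}
\chi(B)+\chi(W)=\chi(F)-c.
\end{equation}

\begin{definition}
A \emph{twist region} is a maximal string of bigons joined corner to corner, or a crossing that meets no bigon. An edge of $D$ is \emph{free} if it borders no bigon. The diagram is \emph{twist reduced} if two crossings lie in the same twist region whenever some disk in $F$ has boundary passing through both of them, between opposite corners, and meeting $D$ nowhere else.
\end{definition}

Every diagram that is weakly twist reduced in the sense of \cite{hp} has this last property.

\subsection{Short cycles}
Triangulate $F$ with a black or white vertex in each region, a \emph{red} vertex at each crossing, and a triangle for each half-edge of $D$. Call the triangulation $\Delta$. Each triangle has one vertex of each colour. The black and white vertices span the graph $\Gamma$ dual to $D$. Tildes denote lifts to $\wt F$, the union of the planes covering the components of $F$. A \emph{cycle} is a closed walk with distinct vertices. A \emph{chamber} is the universal cover of a component of $C$.

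\begin{lemma}\label{Lem:Short}
\begin{enumerate}
\item[(a)] $\wt\Delta$ has no double edges, and each of its 3-cycles bounds a triangle.
\item[(b)] A closed walk of length at most four in $\Delta\subset F_\pm$ that is null-homotopic in $C$ lifts to a closed walk in $\wt\Delta$.
\end{enumerate}
In particular, the preimage of $\Delta$ in a chamber has no double edges.
\end{lemma}

\begin{proof}
(a) A double edge of $\wt\Gamma$ projects to a simple closed curve that bounds a disk and crosses two different edges of $D$. This contradicts (H2), which also excludes monogons. So the four edges of $\wt\Gamma$ around a red vertex form a closed walk without backtracking, and hence a 4-cycle. Thus there are no double edges at red vertices either. A 3-cycle has a vertex of each colour. Its black and white vertices are consecutive around its red one, so it bounds a triangle.

(b) Push the walk off the red vertices, which does not lengthen it, and cancel any backtracking. What remains, if anything, is a walk in $\Gamma$ of length two or four. Draw it as a curve $\gamma$ made of straight chords in the regions, viewed as convex polygons. By Dehn's lemma and (H3), it is enough to make $\gamma$ simple. This is automatic for length two. So by (a), the preimage of $\Gamma$ in a chamber has no double edges.

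For length four we argue with lifts, in the spirit of \cite{mas65}. The lifts of $\gamma$ to a chamber are 4-cycles, so they are embedded. Suppose that two of them, $\gamma'$ and $g\gamma'$, cross. Both are null-homologous in the chamber, so they cross an even number of times, and hence in at least two regions. If two of these regions had the same colour, then $g$ would preserve the pair and $g^2$ would be trivial. But $C$ is aspherical, so its deck groups are torsion free. Hence the lifts cross in a white region and in a black one, and both pass through the unique edge between these regions. Interchange the two corresponding points of $\gamma$ on that edge of $D$. This uncrosses the two white chords and the two black chords, so $\gamma$ becomes simple.
\end{proof}

\begin{lemma}\label{Lem:Bigons}
\begin{enumerate}
\item[(a)] Let $e$ be an edge of $\wt D$. Suppose that its ends have a common neighbour $y$ in $\wt\Delta$ other than the two regions along $e$. Then the region along $e$ whose colour differs from that of $y$ is a bigon.
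\item[(b)] No edge of $D$ borders two bigons, and each component of $L$ runs along a free edge. If $D$ has $\beta$ bigons, then $t=c-\beta$ and there are $2t$ free edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v,v'$ be the ends, and let $w,b$ be the regions along $e$, with $w$ coloured like $y$. Then $bvy$ and $bv'y$ are 3-cycles, so they bound triangles. Together with $bvw$ and $bv'w$, these surround $b$.

(b) If an edge bordered two bigons, the ends of a lift would have the same four neighbours, and the eight triangles around them would form a sphere in $\wt F$. So two bigons at a crossing lie in opposite corners. A string of bigons cannot close up, since it would give a component of $B$ or $W$ with Euler characteristic zero. A component of $L$ with no free edge would follow such a closed string. Finally, each twist region has one more crossing than it has bigons, and exactly $2\beta$ of the $2c$ edges are not free.
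\end{proof}

\begin{lemma}\label{Lem:Twist}
Suppose $D$ is twist reduced, and let $p,q$ be black regions of $\wt D$. Among the white regions having a corner at a crossing between $p$ and $q$, all but at most two are bigons.
\end{lemma}

\begin{proof}
Let $x,x'$ be distinct crossings between $p$ and $q$, and join them by a chord in each of $p$ and $q$. No non-trivial deck transformation preserves $\{p,q\}$. So the resulting closed curve shares no crossing, and at most one region, with any other translate. The two curves therefore cross at most once, and so not at all. Thus the curve projects to the boundary of a disk in $F$, and the images of $x$ and $x'$ lie in one twist region.

The bigons of that twist region are white. Otherwise $p$, say, is a bigon with corners $x,x'$, and Lemma~\ref{Lem:Bigons}(a) with $y=q$ gives an edge that borders two bigons. So the lift of the twist region through $x$ consists of crossings between $p$ and $q$. It contains a translate of $x'$, which must be $x'$ itself. Hence all crossings between $p$ and $q$ lie in one string of white bigons.
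\end{proof}

\begin{remark}\label{Rem:Flype}
Flypes preserve our hypotheses. A flype preserves $L$, (H1) and (H4), and changes $\Gamma$ only inside a disk that lifts to the inside of a 4-cycle. That disk consists of a subdisk, dual to the tangle, with a quadrilateral attached along half of its boundary. The flype reflects the subdisk and attaches the quadrilateral along the other half. This creates no double edge in $\wt\Gamma$, so (H2) persists. A path across the new disk can be pushed onto the 4-cycle without becoming longer, so Lemma~\ref{Lem:Short}(b) for the old diagram gives (H3) for the new one. Thus parts (3) and (4) of Theorem~\ref{Thm:Main} also hold with $t$ counted in any twist reduced diagram obtained from $D$ by flypes.
\end{remark}

\subsection{Rotating a chord}
For a black or white vertex $w$ of $\wt\Delta$, let $\lk(w)$ be the cycle of its neighbours. Let $\rho=\rho_w$ be the rotation of $\lk(w)$ through two steps that takes the tail of each edge of the region $w$ to its head.

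\begin{lemma}\label{Lem:Jordan}
Let $p,q$ be at distance at least three in $\lk(w)$. If $(w,p,y,q)$ and $(w,\rho p,y',\rho q)$ are 4-cycles in $\wt\Delta$, then $y=y'$.
\end{lemma}

\begin{proof}
Neither $y$ nor $y'$ is adjacent to $w$, since otherwise Lemma~\ref{Lem:Short}(a) would put $p$ and $q$ at distance two. The vertices $p,\rho p,q,\rho q$ are distinct and occur in this order around $w$. So the first cycle separates $\rho p$ from $\rho q$ in the plane, and must contain their common neighbour $y'$. The only possibility is $y'=y$.
\end{proof}

\begin{lemma}\label{Lem:Edge}
Let $e$ be an edge of $\wt D$ from $v$ to $v'$, lying between regions $w$ and $b$, where $w$ may have either colour. Let $(w,v,y,z)$ and $(w,v',y',\rho_w z)$ be 4-cycles, with $z$ not adjacent to $v$.
\begin{enumerate}
\item[(a)] If $y=y'=b$, then $w$ is a bigon.
\item[(b)] If $y\neq b$ and $y'\neq b$, then $e$ is not free.
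\end{enumerate}
\end{lemma}

\begin{proof}
(a) The only common neighbours of $w$ and $b$ are $v$ and $v'=\rho v$. So $z=v'$ and $\rho z=v$, whence $\rho^2v=v$.

(b) By Lemma~\ref{Lem:Bigons}(a), it suffices to show that $y$ or $y'$ is adjacent to both $v$ and $v'$. This is clear if $z=v'$ or $\rho z=v$. Otherwise $z$ is at distance at least three from $v$ in $\lk(w)$, and $y=y'$ by Lemma~\ref{Lem:Jordan}.
\end{proof}

\section{The decomposition and its walls}\label{Sec:Walls}

\subsection{Cutting along both surfaces}
The surfaces $B$ and $W$ meet in one \emph{crossing arc} at each crossing. Tile $F_+$ and $F_-$ by the cell structure dual to $\Delta$, and call the cells \emph{faces} and their edges \emph{sides}. This is the diagram $D$ with each crossing $v$ blown up to a red square $v_\pm$.

\begin{proposition}\label{Prop:Decomp}
Cutting $X$ along $B\cup W$ gives $C$, with this tiling. The red squares make up $\bdy N(L)$. Each black or white face $w$ of $F_+$ is glued to its counterpart in $F_-$ by $\rho_w$. Moreover:
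\begin{enumerate}
\item[(a)] If an edge $e$ runs from $v$ to $v'$, then $v_+$ is glued to $v'_-$ along the two sides that face the regions bordering $e$. We say that these sides \emph{lie along} $e$.
\item[(b)] In $F_+$, the two edges of $D$ with head $u$ are both copies of the crossing arc at $u$, with its upper end on $u_+$. The diagonal of $u_+$ joining them is a meridian.
\end{enumerate}
\end{proposition}

\begin{proof}
From above, $L$ appears as a union of overpasses. The overpass at $v$ runs along the two edges with tail $v$. The part of $\bdy N(L)$ above it is a square, with one black and one white side along each of these edges. The crossing arc at $u$ appears once on each side of the overpass at $u$, and joins it to the ends of the two overpasses that arrive at $u$. Shrink each square towards its crossing. This stretches the two copies of the crossing arc along the two edges with head $u$, giving the tiling and (b).

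From below, the same holds with heads and tails exchanged. So a side that runs along the link at an edge $e$ appears at the tail of $e$ in $F_+$, and at the head of $e$ in $F_-$. This gives (a) and the gluing.
\end{proof}

\subsection{Cutting along one surface}
Let $\wh B$ be the frontier of a regular neighbourhood $N(B)$, and let $M=X\smallsetminus N(B)$. Then $M$ is obtained from $C$ by gluing the white faces only. The black faces form $\wh B$, and the red squares form a union of annuli $P$, one for each component of $L$.

\begin{definition}
A \emph{block} is the universal cover of a component of $M$. In a block, a \emph{wall} is a component of the preimage of $\wh B$, and a \emph{strip} is a component of the preimage of $P$. The white disks cut a block into chambers, and $T$ denotes the dual tree.
\end{definition}

\begin{lemma}\label{Lem:Wall}
A wall $\Pi$ is simply connected and meets each chamber in at most one face. The chambers it meets span a subtree $T_\Pi\subset T$, on which the stabiliser of $\Pi$ acts freely.
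\end{lemma}

\begin{proof}
The wall consists of black faces glued along sides that lie in white disks, so its dual graph maps to $T$. By Lemma~\ref{Lem:Short}, distinct sides of a black face in a chamber border distinct white faces. The map is therefore locally injective, and a locally injective map from a connected graph to a tree is an embedding. The action is free because no non-trivial deck transformation preserves a face.
\end{proof}

\begin{proposition}\label{Prop:Essential}
$X$ is irreducible and boundary irreducible, and $B$ is essential: it is $\pi_1$-injective, boundary $\pi_1$-injective and not boundary parallel.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Wall}, $\wh B$ is $\pi_1$-injective in $M$, as it is in the $I$-bundle $N(B)$. Both manifolds are irreducible, $M$ because it is glued from $C$ along disks. So $X$ is irreducible, and $\wh B$, $B$, $M$ and $C$ are all $\pi_1$-injective in $X$. Hence $\bdy Y$ is incompressible. So is $\bdy N(L)$, since otherwise $X$ would be a solid torus, whereas $\pi_1(X)$ contains a non-abelian free group.

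The walls now cut the universal cover of $X$ into blocks and lifts of $N(B)$. Let $T'$ be the dual tree. A boundary plane $H$ covering a component of $\bdy N(L)$ is cut into parallel bands, lying alternately in pieces of the two kinds. The two walls along a band are distinct. For a strip, this holds because they contain distinct faces of one chamber. Thus $H$ traces out a line in $T'$, and each wall meets $H$ in at most one line. This is boundary $\pi_1$-injectivity. Lastly, $B$ has non-empty boundary on tori and negative Euler characteristic, so it is not boundary parallel.
\end{proof}

\section{Detecting hyperbolicity}\label{Sec:Hyperbolic}

\subsection{Normal maps}
Let $\Sigma$ be a compact, connected, orientable surface other than a sphere or disk. A map $f\colon(\Sigma,\bdy\Sigma)\to(X,\bdy X)$ is \emph{essential} if two conditions hold. Each simple closed curve with null-homotopic image bounds a disk in $\Sigma$. Each properly embedded arc whose image is homotopic rel endpoints into $\bdy X$ cuts off a disk from $\Sigma$.

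With $f$ in general position, $G=f^{-1}(B\cup W\cup\bdy N(L))$ is a graph. Its edges, which we call \emph{segments}, are black, white or red. Its interior vertices map to crossing arcs and have valence four. We call its boundary vertices \emph{steps}. Cutting $\Sigma$ along $G$ gives \emph{tiles}, each of which maps into $C$.

\begin{lemma}\label{Lem:Normal}
An essential map can be homotoped so that:
\begin{enumerate}
\item[(i)] no component of $G$ is a circle without vertices;
\item[(ii)] no segment has both ends on the same side of its face;
\item[(iii)] no disk tile with at most four corners has a black or white segment joining adjacent sides of its face.
\end{enumerate}
For an embedding disjoint from $\bdy N(L)$, this can be done by an isotopy. We may also arrange that each boundary component of $\Sigma$ mapping to a meridian has exactly two steps.
\end{lemma}

\begin{proof}
Order maps lexicographically by their numbers of interior vertices, steps, and circles of $G$. Each of the following moves lowers this complexity. They are homotopies because $\pi_2(X)$ and $\pi_2(X,\bdy X)$ vanish, by Proposition~\ref{Prop:Essential}.

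A circle violating (i) lies in a face, so it bounds a disk in $\Sigma$. It is not red, as $\Sigma$ is not a disk. Map a slightly larger disk parallel to the face.

Suppose a segment violates (ii). If it is red, or has its ends on a crossing arc, slide it along its face and across that side. This removes both of its ends. Otherwise it is a proper arc homotopic into $\bdy X$, so it cuts off a disk. Discard the disk and push the arc into $\bdy X$.

A segment violating (iii) joins a red side to a crossing arc. Slide it along its face and off the corner between them. This removes an interior vertex and creates two steps.

For an embedding disjoint from $\bdy N(L)$, condition (iii) is vacuous, and the other moves are the usual isotopies when applied to innermost circles and outermost arcs.

A meridian can be placed initially with one black step and one white step. Only the last move can affect it. In that case the tile has consecutive white, red and black segments. A fourth segment would be red, and then (iii) would not be violated. So the tile is a triangle, and by Lemma~\ref{Lem:Short} its red segment cuts off the corner in question. After the move that segment violates (ii), and removing it restores the two steps.
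\end{proof}

Call such a map \emph{normal}. The boundary of a disk tile gives a closed walk in $\Delta$ without backtracking, which is null-homotopic in $C$. By Lemma~\ref{Lem:Short} and (iii), the tile has at least four corners, and if it has exactly four then the walk lifts to a 4-cycle in $\wt\Delta$. Define the \emph{area} of a tile $R$ with $k$ corners to be $a(R)=k-4\chi(R)$. There are four corners at each interior vertex and two at each step, so Euler's formula gives
\begin{equation}\label{Eqn:GB}
\sum_R a(R)=-4\chi(\Sigma).
\end{equation}
All areas are non-negative. Unless $G$ is empty, the tiles of area zero are exactly the quadrilaterals.

\subsection{An inequality along the boundary}
Each step maps to a side that lies along some edge $e$ of $D$; we say that it \emph{crosses} $e$. A red segment \emph{turns} if it joins the black and white sides along the same edge. By (ii), this happens exactly when the steps at its ends cross the same edge in opposite directions.

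\begin{lemma}\label{Lem:Step}
Suppose that both tiles at a step across $e$ are quadrilaterals. If both red segments at the step turn, then the third segment at the step lies in a bigon region. If neither turns, then $e$ is not free.
\end{lemma}

\begin{proof}
Let the third segment lie in the face $w$. By Proposition~\ref{Prop:Decomp}, the tiles give 4-cycles $(w,v,y,z)$ and $(w,v',y',\rho z)$ as in Lemma~\ref{Lem:Edge}. By (iii), $z$ is not adjacent to $v$. The red segments turn exactly when $y=b$ and $y'=b$, respectively.
\end{proof}

For a component $K$ of $L$, let $m(K)$ be its number of free edges.

\begin{proposition}\label{Prop:Area}
Let $f\colon\Sigma\to X$ be essential. Suppose that its boundary curves on $\bdy N(L)$ wind $q_1,\dots,q_n$ times along components $K_1,\dots,K_n$ of $L$. Then
\[ -\chi(\Sigma)\geq\frac1{16}\sum_{i=1}^n|q_i|\,m(K_i). \]
\end{proposition}

\begin{proof}
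Make $f$ normal, and fix a free edge $e$ of $K_i$. Counted with direction, the $i$th curve crosses $e$ exactly $\pm q_i$ times. The turning segments join these steps into runs in which the directions alternate. So at least $|q_i|$ runs have odd length. Each odd run contains a step at which neither red segment turns (if its length is one) or both do (otherwise). By Lemma~\ref{Lem:Step}, that step is an end of a red segment in a tile of positive area. Hence the number $J$ of red segments in tiles of positive area satisfies $2J\geq\sum|q_i|\,m(K_i)$.

A tile of positive area with $j$ red segments has at least $2j$ corners, so its area is at least $\max(1,2j-4)\geq j/2$. Now \eqref{Eqn:GB} gives $-4\chi(\Sigma)\geq J/2$.
\end{proof}

\subsection{Annuli and tori}

\begin{lemma}\label{Lem:Annulus}
If a boundary curve of an essential map of an annulus lies on $\bdy N(L)$, then it does not wind along $L$, and it is not a meridian.
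\end{lemma}

\begin{proof}
Every component of $L$ has a free edge, so the first claim follows from Proposition~\ref{Prop:Area}. Suppose the curve is a meridian, and make the map normal with two steps on that curve. These steps cross one edge $e$ in opposite directions, so both red segments turn. All tiles are quadrilaterals, by \eqref{Eqn:GB}. Lemma~\ref{Lem:Step} shows that both regions along $e$ are bigons, contrary to Lemma~\ref{Lem:Bigons}(b).
\end{proof}

We use geometrisation \cite{thu82, mt14} in this form. A compact orientable 3-manifold is hyperbolic if it is irreducible and boundary irreducible, has infinite fundamental group, and has no essential annuli or tori. In the closed case we require in addition that the group contain no $\mathbb Z^2$.

\begin{theorem}\label{Thm:Hyperbolic}
$X$ is hyperbolic.
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:Essential}, it remains to exclude an embedded essential annulus or torus $\Sigma$. By Lemma~\ref{Lem:Annulus}, $\Sigma$ misses $\bdy N(L)$. Isotope it to be normal. If $G$ is empty, then $\Sigma$ lies in $C$, contradicting (H4). So all tiles are quadrilaterals. In particular no tile meets $\bdy Y$, and $\Sigma$ is a torus.

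The boundaries of the tiles on $F_+$ are disjoint simple curves, and they bound disks in $F_+$ by Lemma~\ref{Lem:Short}. Choose an innermost such disk $E$, bounded by the boundary of a tile $R$. The edges of $D$ crossed by $\bdy E$ point alternately into and out of $E$. Let $x\in\bdy E$ lie on an inward edge, with head $u$. A lift of $\bdy E$ crosses four distinct edges, so this edge stays in $E$ from $x$ to $u_+$. Hence $x$ is the highest point of $\Sigma$ on the crossing arc at $u$.

By Proposition~\ref{Prop:Decomp}(b), $x$ has a second copy $x'$ on the other edge with head $u$, and no curve meets that edge between $u_+$ and $x'$. Since $u_+\subset E$, we have $x'\in\bdy E$. An arc in $R$ from $x$ to $x'$ closes up to a simple curve $\mu\subset\Sigma$. This arc is homotopic to the path in $E$ that follows the two edges and the diagonal of $u_+$. So $\mu$ is homotopic to a meridian.

Cut $\Sigma$ along $\mu$ and attach two copies of this homotopy. The result is a $\pi_1$-injective map of an annulus whose boundary curves are meridians. It is not essential, by Lemma~\ref{Lem:Annulus}, so its spanning arc is homotopic into $\bdy X$. Then $\pi_1(\Sigma)$ is peripheral, and $\Sigma$ is boundary parallel, a contradiction.
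\end{proof}

\section{Quasifuchsian surfaces}\label{Sec:QF}

\begin{lemma}\label{Lem:Stab}
Let $g\neq1$ be a deck transformation of a block that preserves a wall $\Pi$.
\begin{enumerate}
\item[(a)] $g$ preserves no plane in the block that covers a component of $\bdy Y$.
\item[(b)] Any strip in the block preserved by $g$ is adjacent to $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a plane lies in one chamber. So $g$ would fix a vertex of $T$, and hence the nearest vertex of $T_\Pi$, contradicting Lemma~\ref{Lem:Wall}.

(b) The strip is a chain of red squares glued along white sides. It traces out a line in $T$, which is the axis of $g$ and so lies in $T_\Pi$. One of these white sides lies along a free edge $e$, in a white disk $w$. Let $v,v'$ be the adjacent squares of the strip, and let $y,y'$ be the white disks on their far sides.

The wall $\Pi$ meets the chambers containing $v$ and $v'$ in single faces $z$ and $\rho z$. Since $T_\Pi$ contains the axis, $z$ borders $w$ and $y$, while $\rho z$ borders $w$ and $y'$. By Lemma~\ref{Lem:Short}(b), we obtain 4-cycles $(w,v,y,z)$ and $(w,v',y',\rho z)$ in $\wt\Delta$. As $e$ is free and $y,y'$ are white, Lemma~\ref{Lem:Edge}(b) forces $z$ to be adjacent to $v$.
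\end{proof}

By Thurston and Bonahon \cite{thu79, bon86} (see \cite[Section~1.1]{fkp14}), a connected essential surface in a finite volume hyperbolic 3-manifold is quasifuchsian unless it is accidental or a semi-fibre. \emph{Accidental} means that some non-peripheral loop in the surface is parabolic. A \emph{semi-fibre} meets every cusp, and the complement of its neighbourhood is an $I$-bundle.

\begin{theorem}\label{Thm:QF}
Each component of $B$ is essential and quasifuchsian.
\end{theorem}

\begin{proof}
Essentiality is Proposition~\ref{Prop:Essential}. We apply the trichotomy in the double of $X$ along its geodesic boundary, or in $X$ if there is no such boundary.

Let $g\in\pi_1(B)$ be parabolic. After squaring, $g$ preserves a wall $\Pi$ and a boundary plane $H$. We use the tree $T'$ from the proof of Proposition~\ref{Prop:Essential}. If $H$ covers a component of $\bdy Y$, then $g$ fixes the path in $T'$ from the block containing $H$ to $\Pi$. So it preserves a wall of that block, contrary to Lemma~\ref{Lem:Stab}(a).

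Hence $H$ covers a component of $\bdy N(L)$, and $g$ acts by a translation on the line that $H$ traces out in $T'$. As $g$ fixes $\Pi$, it fixes this line pointwise, together with the path from the line to $\Pi$. Suppose $\Pi$ misses $H$. Then the first wall on that path also misses $H$, and lies in a block containing a strip of $H$. This contradicts Lemma~\ref{Lem:Stab}(b). So $g$ preserves the line $\Pi\cap H$, and is peripheral in $B$. Thus $B$ is not accidental.

If a component of $B$ were a semi-fibre, it would meet every cusp. So it would be all of $B$, and no doubling would have taken place. Then $M$ would be an $I$-bundle, and a block would have just two walls. But a chamber has infinitely many black faces, and these lie in distinct walls by Lemma~\ref{Lem:Wall}.
\end{proof}

\section{Bounds on volume}\label{Sec:Volume}

Let $\bdy_0M$ be the union of $\wh B$ and the components of $\bdy Y$ of genus at least two. The \emph{guts} of $M$ are the complement of the characteristic submanifold of $(M,\bdy_0M)$ \cite{js79, joh79}. Let $Q$ be the union of the components of that submanifold with negative Euler characteristic, so that $\chi(\guts M)=\chi(M)-\chi(Q)$. Then $Q$ is an $I$-bundle. Its horizontal boundary $U$ is a $\pi_1$-injective subsurface of $\bdy_0M$, and no fibre is homotopic rel endpoints into $\bdy_0M$.

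Agol, Storm and Thurston proved that a finite volume hyperbolic 3-manifold cut along an essential surface has volume at least $-v_8$ times the Euler characteristic of the guts \cite[Theorem~9.1]{ast07}. We apply this to $\wh B$. If $X$ has geodesic boundary, we apply it instead in the double, to both copies of $\wh B$ together with the doubling surface. The $I$-bundle $N(B)$ has no guts, and $\chi(M)=\chi(X)+\chi(B)=\frac12\chi(\bdy Y)+\chi(B)$. So
\begin{equation}\label{Eqn:AST}
\vol(X)\geq v_8\bigl(\chi(Q)-\chi(B)-\tfrac12\chi(\bdy Y)\bigr).
\end{equation}

\begin{proposition}\label{Prop:Guts}
If $D$ is twist reduced and has $\beta_W$ white bigons, then $-\chi(Q)\leq\beta_W$.
\end{proposition}

\begin{proof}
We first compare $U$ with a graph. For an ordered pair $(\Pi,\Pi')$ of distinct walls in a block, let $\Lambda$ be the intersection of their stabilisers. Let $\Omega$ be the disjoint union of the graphs $(T_\Pi\cap T_{\Pi'})/\Lambda$, one for each orbit of pairs. By Lemma~\ref{Lem:Wall}, these have a direct description. A vertex of $\Omega$ is an orbit of ordered pairs $(p,q)$ of distinct black faces in a chamber. The edges at this vertex correspond to the white faces of the chamber that border both $p$ and $q$. In total there is one edge for each ordered pair of distinct black sides of a white region of $D$, so there are finitely many edges. Let $\Omega_0$ be the largest subgraph of $\Omega$ in which all valences are at least two.

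Lift a component $U_0$ of $U$ to a block. The fibres of $Q$ join it to a second component of the preimage of $\bdy_0M$. So $\pi_1(U_0)$ preserves two distinct components $\Pi$ and $\Pi'$. They do not both cover $\bdy Y$, as $X$ is hyperbolic. By Lemma~\ref{Lem:Stab}(a), both are therefore walls, and $U_0$ lifts homeomorphically to $\Pi/\Lambda$.

The group $\Lambda$ acts freely on $T_\Pi\cap T_{\Pi'}$, and this subtree is non-empty because it contains the axes of the non-trivial elements. So $\Pi/\Lambda$ is homotopy equivalent to the corresponding component of $\Omega_0$. The components of $U$ that give the same orbit of pairs lift to disjoint $\pi_1$-injective subsurfaces of $\Pi/\Lambda$. Their Euler characteristics thus sum to at least $\chi(\Pi/\Lambda)$. No component of $\Omega_0$ has positive Euler characteristic, so
\begin{equation}\label{Eqn:Valence}
-2\chi(Q)=-\chi(U)\leq-\chi(\Omega_0)=\frac12\sum_{x\in\Omega_0}\bigl(\val(x)-2\bigr),
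\end{equation}
where the sum is over vertices and valence is measured in $\Omega_0$.

Now let $(p,q)$ have valence at least three in $\Omega_0$, and consider an edge of $\Omega_0$ at this vertex, given by a white face $w$. Say that $p,q$ lie over $F_+$; the other case is symmetric. The other end $(\rho p,\rho q)$ has valence at least two. By Lemma~\ref{Lem:Short}(b), we obtain a 4-cycle $(w,\rho p,y',\rho q)$ in $\wt\Delta$, and also 4-cycles $(w,p,y,q)$ for two different vertices $y$. These cannot both equal $y'$. So by Lemma~\ref{Lem:Jordan}, $p$ and $q$ are at distance two in $\lk(w)$. That is, $w$ has a corner at a crossing between $p$ and $q$.

By Lemma~\ref{Lem:Twist}, all but at most two of the edges of $\Omega_0$ at $(p,q)$ therefore come from bigons. Each white bigon gives two edges of $\Omega$, with four ends in all. So the sum in \eqref{Eqn:Valence} is at most $4\beta_W$.
\end{proof}

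\begin{theorem}\label{Thm:Volume}
If $D$ is twist reduced, then $\vol(X)\geq\frac{v_8}{2}\bigl(t-\chi(F)-\chi(\bdy Y)\bigr)$.
\end{theorem}

\begin{proof}
Combine \eqref{Eqn:AST} with Proposition~\ref{Prop:Guts}, do the same with the colours exchanged, and add. By \eqref{Eqn:Euler},
\[ 2\vol(X)\geq v_8\bigl(c-\beta-\chi(F)-\chi(\bdy Y)\bigr). \]
Finally, $c-\beta=t$ by Lemma~\ref{Lem:Bigons}(b).
\end{proof}

\section{Exceptional fillings}\label{Sec:Filling}

\begin{theorem}\label{Thm:Filling}
Let $Z$ be obtained by Dehn filling one or more components $K_i$ of $L$, along slopes that meet the meridian $q_i$ times. If $q_i\,m(K_i)>16$ for each $i$, then $Z$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $V$ be the union of the filling solid tori, and let $E=V\sqcup\bdy Z$. Consider $\pi_1$-injective maps $g\colon(S,\bdy S)\to(Z,E)$, where $S$ is a disk, annulus or torus. Call $g$ \emph{trivial} if it is homotopic rel $\bdy S$ into $E$. This property is invariant under homotopies of pairs. We claim that every such map is trivial.

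The claim implies the theorem. For disks, it says that $\pi_2(Z,E)$ vanishes at every basepoint. So $\pi_2(Z)=0$, and $Z$ is irreducible by the Poincar\'e conjecture. Also each component of $E$ is $\pi_1$-injective, so $\pi_1(Z)$ is infinite and $\bdy Z$ is incompressible. For annuli and tori, the claim says that $Z$ has no essential annulus and that every $\mathbb Z^2$ in $\pi_1(Z)$ is peripheral. Geometrisation now applies.

By transversality with the cores of $V$, we may assume that $g$ maps $n$ disjoint disks in the interior of $S$, the \emph{punctures}, into $V$, and restricts on the rest of $S$ to a map $f\colon(\Sigma,\bdy\Sigma)\to(X,\bdy X)$. Suppose the claim fails. Choose a non-trivial $g$, with $S$ a disk if possible, and subject to this with $n$ least. Then every disk with fewer than $n$ punctures is trivial. If $S$ is not a disk, then all disks are trivial, and so are all $\pi_1$-injective annuli with fewer than $n$ punctures. Since $X$ is hyperbolic, $n\geq1$. We show that $f$ is essential.

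Suppose a simple closed curve has null-homotopic image in $X$ but bounds no disk in $\Sigma$. It bounds a disk $S_0\subset S$, which must contain a puncture. The disk $S_0$ and the null-homotopy form a sphere. Deleting one puncture from this sphere leaves a disk with fewer than $n$ punctures, which is trivial. So the sphere is homotopic into $V$, and hence null-homotopic. We can then homotope $S_0$ into $X$ and reduce $n$, a contradiction.

Next suppose that an arc $\alpha$ has image homotopic into $\bdy X$ but cuts off no disk from $\Sigma$. Homotope $f$ so that a band around $\alpha$ maps into $\bdy X$. If $\alpha$ joins a puncture to another puncture or to $\bdy S$, we absorb the first puncture along the band and reduce $n$. Otherwise both ends of $\alpha$ are on one puncture, or both are on $\bdy S$. Remove the band from $S$, together with that puncture in the first case. There are two possibilities.
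\begin{itemize}
\item A disk $S_0$ is cut off from the rest of $S$. It contains a puncture, by the choice of $\alpha$. If $S$ is a disk, some puncture also lies outside $S_0$. So $S_0$ is trivial in either case. Homotoping it into $E$ and absorbing it reduces $n$.
\item $S$ is not a disk, and what remains is a single disk, or one or two $\pi_1$-injective annuli with fewer than $n$ punctures. These are trivial, so $g$ is trivial.
\end{itemize}
Both are contradictions, so $f$ is essential.

In particular, the boundary of each puncture is non-trivial in $X$ and trivial in $V$. It is therefore a non-zero multiple of a filling slope. Proposition~\ref{Prop:Area} gives $-\chi(\Sigma)>n$. But $-\chi(\Sigma)=n-\chi(S)\leq n$. This proves the claim.
\end{proof}

\begin{corollary}\label{Cor:Knots}
If $L$ is a knot, and $t>8$ or $F$ has genus at least five, then every non-trivial Dehn filling of $L$ is hyperbolic.
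\end{corollary}

\begin{proof}
By Lemma~\ref{Lem:Bigons}(b), $m(L)=2t$, so Theorem~\ref{Thm:Filling} applies to every non-meridional slope when $t>8$. The diagram has $c+\chi(F)$ regions, of which $t+\chi(F)$ are not bigons. At least one region is not a bigon, since no edge borders two. So if $F$ has genus at least five, then $t\geq1-\chi(F)\geq9$.
\end{proof}

\end{document}
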